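\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\hve}{\widehat\varepsilon}

\title{How slow the stripping process is}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parallel $k$-stripping process on the random $r$-uniform hypergraph with $n$ vertices and $cn$ edges as $c$ tends to the $k$-core threshold $c_{r,k}$. Gao and Molloy found the order of the number of rounds for $c=c_{r,k}+n^{-\delta}$, $0<\delta<1/2$. We find its asymptotic value for every rate of approach, from either side. In the critical window, where it was known to lie between $n^{1/4-o(1)}$ and $n^{3/4+o(1)}$, we obtain its limit law: the scale is $n^{1/4}$ if the core is empty and $n^{1/4}\log n$ otherwise. We also determine the exponent of the maximum depth of a vertex outside the core, previously known to be $n^{\Theta(\delta)}$. This depth is $\Theta(n^{\delta/2a}\log n)$ for $\delta<2a$ and $n^{1-o(1)}$ otherwise, where $a=a(r,k)<1/2$ solves an explicit equation involving the Gamma function.
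\end{abstract}

\section{Introduction}

The $k$-core of a hypergraph is its largest subhypergraph in which every degree is at least $k$. Let $\HH_r(n,m)$ be a uniformly random $r$-uniform hypergraph with vertex set $[n]$ and $m=cn$ edges. Throughout, $r,k\ge2$ are fixed and $(r,k)\ne(2,2)$. Write $p_j(y)=e^{-y}y^j/j!$ and $f(y)=\sum_{j\ge k-1}p_j(y)$. By \cite{psw,molloy,kim}, a non-empty $k$-core appears at
\begin{equation}\label{thr}
c_{r,k}=\min_{y>0}\frac{y}{rf(y)^{r-1}} .
\end{equation}
We put $\xi=c-c_{r,k}$.

The core can be found in rounds, each of which deletes every vertex whose current degree is below $k$. The number of rounds is the \emph{stripping number}. For constant $\xi>0$ it is $\Theta(\log n)$ \cite{am,jmt}. For constant $\xi<0$, Jiang, Mitzenmacher and Thaler \cite{jmt} showed that it is $\log\log n/\log((r-1)(k-1))+O(1)$, where the last term grows like $|\xi|^{-1/2}$. Gao and Molloy \cite{gm} studied $\xi\to0$. For $0<\delta<1/2$, they proved that it is $\Theta(n^{\delta/2}\log n)$ if $\xi=n^{-\delta}$, and $\Omega(n^{\delta/2})$ if $|\xi|\le n^{-\delta}$. Gao \cite{gao} added the upper bounds $O(|\xi|^{-1/2}\log(1/|\xi|)+\log\log n)$ for $\xi\le-n^{-1/2+\eta}$, and $O(n^{3/4+\eta})$ for $|\xi|\le n^{-1/2+\eta}$. We close these gaps and find the leading constants.

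The process is slow because it meets a bottleneck, in which the number of deletable edges follows a parabola. The Gaussian fluctuations accumulated before the bottleneck shift this parabola vertically, and this shift decides the outcome in the critical window. If the parabola stays positive, the process passes through and deletes everything. Otherwise it approaches a zero geometrically, which costs an extra logarithm. Gaussian behaviour of the window was established by Janson and Luczak \cite{jl2} for $r=2$, and by Dembo and Montanari \cite{dm} for $k=2$. The corresponding deterministic bottleneck was analysed in the physics literature \cite{ms,baxter}, and generations were counted in a similar way for bootstrap percolation in \cite{jltv}.

The \emph{depth} of a vertex outside the core is the least number of single deletions needed to remove it. It arises in the study of clusters in random XORSAT \cite{am}. For $\xi=n^{-\delta}$, the maximum depth was shown in \cite{gm} to lie between $\Omega(n^{\delta/2})$ and $n^{\kappa\delta}$ for an unspecified constant $\kappa$, and bounds of the same kind below the threshold appear in \cite{gao}. We find the true exponent. For $k=2$, the equation defining it was obtained non-rigorously by Montanari and Semerjian \cite{ms} (see also \cite{sem}), from a recursion for minimal rearrangements on an infinite tree. In a finite hypergraph the branches of that recursion can overlap, and one deletion can then serve several purposes. A main part of our work is to show that this saves at most a constant factor.

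\section{Main results}

\begin{definition}
Each round of the \emph{parallel stripping process} simultaneously deletes the vertices of degree less than $k$ and the edges meeting them. We write $s(H)$ for the number of rounds needed to reach the $k$-core of $H$.
\end{definition}

All asymptotics are as $n\to\infty$, and a.a.s.\ means with probability tending to $1$. For random variables, ``a.a.s.\ $X\sim Y$'' means that $X/Y\to1$ in probability. The symbols $O_P$ and $o_P$ denote bounds in probability. Let $\mu$ be the minimiser in \eqref{thr}, and set
\[
\theta=\frac{(r-1)(k-1)-1}{(r-1)\mu},\quad b=\frac{1-\theta}2,\quad
\gamma^2=\frac{b\mu}{c_{r,k}},\quad
\sigma^2=c_{r,k}^2(r-1)^2\,\frac{1-f(\mu)}{f(\mu)}-c_{r,k}.
\]
We will see that $0<\theta<1$ and $\sigma^2>0$. We take $\gamma,\sigma>0$.

\begin{theorem}\label{t1}
Let $H=\HH_r(n,cn)$, where $\xi=c-c_{r,k}\to0$.
\begin{enumerate}
\item[(a)] If $\xi\sqrt n\to\infty$, then a.a.s.\ $\displaystyle s(H)\sim\frac{\log(n\xi^{3/2})}{2\gamma\sqrt\xi}$.
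\item[(b)] If $\xi\sqrt n\to-\infty$, then a.a.s.\ $\displaystyle s(H)\sim\frac{\pi}{\gamma\sqrt{|\xi|}}+\frac{\log\log n}{\log((r-1)(k-1))}$.
\item[(c)] If $\xi\sqrt n\to\lambda\in\mathbb R$, then there are random variables $Z_n=Z_n(H)$, converging in distribution to $N(\lambda,\sigma^2)$, such that a.a.s.\ the $k$-core is non-empty exactly when $Z_n>0$, and
\[
s(H)\sim\frac{\pi n^{1/4}}{\gamma\sqrt{|Z_n|}}\quad\text{if }Z_n<0,\qquad
s(H)\sim\frac{n^{1/4}\log n}{8\gamma\sqrt{Z_n}}\quad\text{if }Z_n>0.
\]
\end{enumerate}
\end{theorem}

Up to passing to subsequences, these three cases cover every $\xi\to0$. For $\xi=n^{-\delta}$, part (a) identifies the constant in the bound of \cite{gm} as $(2-3\delta)/4\gamma$.

\begin{definition}
A \emph{stripping sequence} is a list of vertices that can be deleted in that order, with their edges, so that each has degree less than $k$ when its turn comes. The \emph{depth} of a vertex $v$ outside the $k$-core is the minimum length of a stripping sequence whose last term is $v$.
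\end{definition}

Let $a$ be the unique solution in $(0,1/2)$ of
\begin{equation}\label{defa}
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\theta .
\end{equation}
Existence and uniqueness are checked in the Appendix.

\begin{theorem}\label{t2}
Fix $\eta>0$ and let $n^{-1/2+\eta}\le\xi=o(1)$. A.a.s.\ the maximum depth of a vertex outside the $k$-core of $\HH_r(n,cn)$ is
\[
O\big(\xi^{-1/2a}\log n\big)\qquad\text{and}\qquad\Omega\big(\min\{\xi^{-1/2a}\log n,\ n^{1-\eta}\}\big).
\]
In particular, for $\xi=n^{-\delta}$ with $0<\delta<1/2$, it is $\Theta(n^{\delta/2a}\log n)$ if $\delta<2a$, and $n^{1-o(1)}$ if $\delta\ge2a$.
\end{theorem}

\noindent{\bf Remark.}
(a) For $(r,k)=(2,3)$ we have $\gamma\approx0.487$, $\sigma^2\approx0.763$ and $a\approx0.378$. For $(r,k)=(3,2)$ the values are about $0.680$, $0.248$ and $0.422$. In both cases the depth is determined within a constant factor for every $\delta<1/2$.

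(b) We do not decide whether the depth is $\Theta(n)$ when $\delta\ge2a$. Nor do we determine the depth inside or below the critical window.
\smallskip

Section~\ref{s3} describes the hypergraph that remains during stripping. Theorem~\ref{t1} is proved in Section~\ref{s4} and Theorem~\ref{t2} in Section~\ref{s5}. The key lemma for the latter is proved in Section~\ref{s6}. Two calculations are left to the Appendix.

\section{Size of the remaining hypergraph}\label{s3}

Put $d=rc$ and $\ve=\mu\xi/c_{r,k}$, and define
\[
h(y)=yf(y),\qquad B(y)=(r-1)(k-1)\frac{p_{k-1}(y)}{f(y)},\qquad
g(y)=\frac{(y/d)^{1/(r-1)}-f(y)}{p_{k-2}(y)} .
\]
Since $f/p_{k-1}=1+y/k+y^2/(k(k+1))+\cdots$, we have $B'<0$, and $B$ falls from $(r-1)(k-1)>1$ to $0$. The logarithmic derivative of the function in \eqref{thr} is $(1-B(y))/y$. So $\mu$ is unique, and
\begin{equation}\label{crit}
B(\mu)=1,\qquad (r-1)\mu p_{k-2}(\mu)=f(\mu),\qquad B'(\mu)=\theta-1=-2b .
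\end{equation}
In particular $0<\theta<1$. Taylor expansion gives
\begin{equation}\label{gexp}
g(\mu+u)=bu^2-\ve+O(|u|^3+|u\ve|+\ve^2).
\end{equation}
For large $n$, the function $g$ is bounded below by a positive constant on each compact subset of $(0,\infty)\setminus\{\mu\}$.

\subsection{SLOW-STRIP on the allocation-partition model}

As in \cite{gm}, we use the model $AP_r(n,m)$. Each of $rm$ \emph{points} is placed independently in a random vertex, and the points are partitioned uniformly into $m$ edges of size $r$. The degree of a vertex is its number of points. This \emph{configuration} is simple with probability bounded away from $0$, and conditioned on being simple it is $\HH_r(n,m)$. So a.a.s.\ statements transfer to $\HH_r(n,m)$. We assume that all degrees are at most $\log n$, which holds a.a.s. A vertex, and each of its points, is \emph{light} if its degree is less than $k$ and \emph{heavy} otherwise.

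The procedure SLOW-STRIP of \cite{gm} deletes one edge per step. In step $t=0,1,\dots$ it \emph{chooses} a light point and deletes it. We allow any rule of choice that depends only on the allocation and the earlier steps. It then exposes and deletes the other $r-1$ points of that edge, one at a time. These points, and their vertices, are said to be \emph{hit}. At the start of step $t$ there are $T_t=r(m-t)$ points, of which $L_t$ are light and $D_t$ are heavy, and there are $K_t$ vertices of degree exactly $k$. The procedure halts at the first $t=\tau$ with $L_t=0$, leaving the edges of the core. At any stopping time, the partition of the remaining points is uniform given the past.

\subsection{The cut-off line}

We use a form of Kim's cut-off line \cite{kim} and of the death process of Janson and Luczak \cite{jl1}. Give the vertices independent rate-one Poisson processes $\Pi_v=\{\pi_1(v)<\pi_2(v)<\cdots\}$ of \emph{heights} in $(0,\infty)$. Take the $rm$ lowest elements of their union as the points, and let $y_0$ be the next height. Let each hit fall on the highest remaining point. For $t\ge1$, the \emph{line} $y_t$ is the height of the last point hit before step $t$.

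Given $y_0$, the heights of the points are independent and uniform in $(0,y_0)$. Hence each hit is uniform among the remaining points. If there are $T$ of them, it multiplies the line by $e^{-E/T}$, where $E$ is an independent standard exponential variable. So this construction gives SLOW-STRIP its correct law. Moreover, the sequence $(y_t)$, continued after $\tau$ by the same rule, is independent of the run of SLOW-STRIP. A vertex is heavy at step $t$ exactly when $\pi_k(v)<y_t$, and then its points are its elements below $y_t$.

Define $\nu_t=d(1-t/m)^{(r-1)/r}$ and $W_t=D_t-nh(\nu_t)$. Then
\begin{equation}\label{Lid}
T_t=nd(\nu_t/d)^{r/(r-1)},\qquad L_t=n\nu_tp_{k-2}(\nu_t)g(\nu_t)-W_t .
\end{equation}
We will use the DKW inequality \cite{massart}: for $n$ i.i.d.\ real variables, the largest deviation over $y$ of the number below $y$ from its mean exceeds $x\sqrt n$ with probability at most $2e^{-2x^2}$.

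\begin{lemma}\label{conc}
\begin{enumerate}
\item[(a)] A.a.s., for all $t\le\tau$ with $T_t\ge\sqrt n$, each of $n(y_t-\nu_t)$, $K_t-np_k(\nu_t)$ and $W_t$ is $O(\sqrt n\log n)$.
\item[(b)] Let $\eta_n\to0$. Uniformly over $t,t'\le\tau$ with $|\nu_t-\mu|,|\nu_{t'}-\mu|\le\eta_n$, we have $W_t=O_P(\sqrt n)$ and $W_t-W_{t'}=o_P(\sqrt n)$.
\item[(c)] If $t_0$ is deterministic, $\nu_{t_0}\to\mu$, and a.a.s.\ $t_0\le\tau$, then $W_{t_0}/\sqrt n$ converges in distribution to $N(0,V)$, where $\sqrt V=h(\mu)\sigma/((r-1)c_{r,k})>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $ny_0$ is Gamma with shape $rm+1$. So $\log(y_t/\nu_t)$ is a sum of independent terms, with mean $O(1/T_t)$ and variance asymptotic to
\begin{equation}\label{linevar}
\frac1{T_0}+\frac{r-1}r\Big(\frac1{T_t}-\frac1{T_0}\Big).
\end{equation}
By Bernstein's inequality, it is a.a.s.\ $O(T_t^{-1/2}\log n)$ for all $t$ in (a). Since $\nu_tT_t^{-1/2}=O(n^{-1/2})$, the bound on $y_t$ follows.

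Let $\psi(j)=j\mathbf 1_{j\ge k}$ and $D(y)=\sum_v\psi(|\Pi_v\cap(0,y)|)$, so that $D_t=D(y_t)$ and $\ex D(y)=nh(y)$. Let $F(y)$ count all elements below $y$, and let $F_i(y)=|\{v:\pi_i(v)<y\}|$. Then
\[
D=F-F_1-\dots-F_{k-1}+(k-1)F_k,\qquad K_t=F_k(y_t)-F_{k+1}(y_t).
\]
Here $F$ is a Poisson process of rate $n$, and each $F_i$ counts an i.i.d.\ sample. The DKW inequality and the exponential maximal inequality for $F$ complete (a).

Write $W_t=[D(y_t)-nh(y_t)]+n[h(y_t)-h(\nu_t)]$. By Donsker's theorem for $F$ and the $F_i$, the first bracket is $D(\mu)-nh(\mu)+o_P(\sqrt n)$, uniformly in the range of (b). That range contains $o(n)$ steps, so by Kolmogorov's inequality $\log(y_t/\nu_t)$ varies by $o_P(n^{-1/2})$ over it. Thus, for any deterministic $t_0$ in the range,
\[
W_t-n\mu h'(\mu)\log(y_{t_0}/\nu_{t_0})=D(\mu)-nh(\mu)+o_P(\sqrt n)
\]
uniformly in $t$. This proves (b).

For (c), take $t=t_0$, setting $W_{t_0}=0$ if $\tau<t_0$. The two terms on the left are independent. The second of them and the right side are asymptotically normal, by the central limit theorem. Dividing characteristic functions, and using \eqref{linevar} with $T_{t_0}\sim nh(\mu)$, we obtain a centred normal limit with variance
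\begin{equation}\label{V}
V=\var\,\psi(\mathrm{Po}(\mu))-(\mu h'(\mu))^2\Big(\frac1{r^2c_{r,k}}+\frac{r-1}{rh(\mu)}\Big).
\end{equation}
The Appendix shows that this is positive and has the stated value.
\end{proof}

\section{Bounding the stripping number}\label{s4}

In this section SLOW-STRIP serves the vertices in the order in which they became light. Then the rounds of the parallel process are consecutive blocks of steps, apart from a possible last round that deletes only isolated vertices. Put
\[
u_t=\nu_t-\mu,\qquad \rho=|\ve|+n^{-1/2},\qquad \Lambda=n\mu p_{k-2}(\mu).
\]
The \emph{bottleneck} consists of the steps with $|u_t|\le\rho^{1/4}$. We first count the rounds outside it. We then show that inside it $L_t$ follows a parabola, and count rounds in the two resulting cases.

\subsection{Outside the bottleneck}

Suppose a round starts with $T$ points, of which $L$ are light. It deletes the edges containing these $L$ points. Their number lies between $L/r$ and $L$, and has mean $\frac Tr(1-(1-L/T)^r)+O(1)$. Expose these edges one at a time. By switching, each exposure changes the conditional mean by $O(1)$. So by Azuma's inequality, a.a.s.\ every round takes
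\begin{equation}\label{round}
\tfrac Tr\big(1-(1-L/T)^r\big)+O(\sqrt L\log n)
\end{equation}
steps. By Lemma~\ref{conc}(a), a round with $T\ge\sqrt n$ therefore moves $\nu_t$ from $\nu$ to a value $\nu'$ satisfying
\begin{equation}\label{rec}
(\nu'/d)^{r/(r-1)}=f(\nu)^r+O(n^{-1/2}\log n).
\end{equation}

\begin{lemma}\label{outside}
A.a.s.\ the following hold.
\begin{enumerate}
\item[(a)] The process reaches the bottleneck. Until then, round $i$ starts with $u_t=\Theta(1/i)$. The first round that starts in the bottleneck has index $O(\rho^{-1/4})$ and starts with $u_t\sim\rho^{1/4}$.
\item[(b)] If the process passes the bottleneck, then the core is empty, and the number of further rounds is $\log\log n/\log((r-1)(k-1))+O(\rho^{-1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(y)=rc_{r,k}f(y)^{r-1}$. This function is strictly increasing, $G(y)<y$ for positive $y\ne\mu$, and $G(\mu+u)=\mu+u-bu^2+O(|u|^3)$ by \eqref{crit}. While $\nu$ is bounded away from $0$, \eqref{rec} gives $\nu'=G(\nu)+o(\rho^{1/2})$. So outside the bottleneck a round lowers $u$ by $\Theta(u^2)$, and a positive $u$ is reduced by at most a constant factor. Hence $1/u$ changes by $\Theta(1)$ per round. This proves (a). It also shows that $O(\rho^{-1/4})$ rounds after the bottleneck, $\nu$ is below any prescribed positive constant and still bounded away from $0$.

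From then on, while $\nu\ge n^{-1/4kr}$, the main term in \eqref{rec} is $\Omega(n^{-1/4})$, and
\[
\log(1/\nu')=(r-1)(k-1)\log(1/\nu)+O(1).
\]
So after $\log\log n/\log((r-1)(k-1))+O(1)$ more rounds we first have $\nu<n^{-1/4kr}$. At this time $T_t=\Omega(n^{3/4})$. As $k-r/(r-1)\ge1/2$, Lemma~\ref{conc}(a) gives $D_t/T_t=O(n^{-1/8kr})$.

Only edges consisting of heavy points survive the next round. For fixed $j$, the expected number of connected sets of $j$ such edges is $O(n(D_t\log n/T_t)^{j-1})$. This is $o(1)$ when $j$ is large. So a.a.s.\ all remaining components have fewer than $j$ edges. The expected number of subconfigurations of $AP_r(n,m)$ with $i<j$ edges and minimum degree at least $k$ is $O(n^{i(1+r/k-r)})=o(1)$. Hence everything is deleted in $O(1)$ more rounds.
\end{proof}

\subsection{The effective density}

In cases (a) and (b) of Theorem~\ref{t1}, set $\hve=\ve$. In case (c), let $R=\lceil\log\log n\rceil$, let $W$ be the value of $W_t$ at the end of round $R$, and set
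\[
\hve=\ve+W/\Lambda,\qquad Z_n=\sqrt n\,c_{r,k}\hve/\mu .
\]
Note that $W$ is a function of the hypergraph alone. In case (c), Lemma~\ref{outside}(a) shows that $u_t=\Theta(1/R)$ at the end of round $R$. So by Lemma~\ref{conc}(b), $W_t=W+o_P(\sqrt n)$ throughout the bottleneck. By \eqref{crit}, $\mu\Lambda=nh(\mu)/(r-1)$. Lemma~\ref{conc}(c), applied to the first step of the bottleneck, now shows that $Z_n$ converges to $N(\lambda,\sigma^2)$.

In all cases $|\hve|/\rho$ is bounded away from $0$ and $\infty$ in probability. Discarding an event of arbitrarily small probability, we may treat $|\hve|$ as $\Theta(\rho)$. By \eqref{crit}--\eqref{Lid} and Lemma~\ref{conc}(b), uniformly for $t\le\tau$ in the bottleneck,
\begin{equation}\label{parab}
L_t=\Lambda\big(bu_t^2-\hve+o_P(u_t^2+\rho)\big),\qquad u_t-u_{t+1}\sim1/\Lambda .
\end{equation}
By \eqref{round}, a round that starts there with $L\ge\log^3n$ light points takes $(1+o(1))L$ steps.

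\subsection{The subcritical case: $\hve<0$}

By \eqref{parab}, the process passes the bottleneck, and each round in it lowers $u$ by $(1+o(1))(bu^2+|\hve|)$. This amount is $o(|u|+\sqrt{|\hve|})$, so $bu^2+|\hve|$ is asymptotically constant during a round. The number of rounds in the bottleneck is therefore asymptotic to
\[
\int_{-\rho^{1/4}}^{\rho^{1/4}}\frac{du}{bu^2+|\hve|}\sim\frac{\pi}{\sqrt{b|\hve|}} .
\]
Since $b\ve=\gamma^2\xi$, Lemma~\ref{outside} gives Theorem~\ref{t1}(b), and the case $Z_n<0$ of (c), for the AP-model.

\subsection{The supercritical case: $\hve>0$}

Let $u_+=\sqrt{\hve/b}$ and $\beta=2bu_+$. By \eqref{parab}, $u_\tau\sim u_+$, so the core is non-empty. Fix a small $\eta>0$, and let $t_1$ be the start of the first round with $u\le(1+\eta)u_+$. Each earlier round in the bottleneck lowers $u$ by between $\Omega(\eta u^2)$ and $O(u^2)$. So $O_\eta(1/\beta)$ rounds precede $t_1$, and $\tau-t_1=\Theta_\eta(n\beta)$.

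A hit on a vertex of degree $k$ creates $k-1$ light points. Thus the conditional drift of $L_t$ in the bottleneck is
\begin{equation}\label{drift}
-1+(r-1)\frac{k(k-1)K_t-L_t}{T_t}+O(1/n)=B(\nu_t)-1+o(\sqrt\rho)+O(u_t^2)=-(2b+o(1))u_t,
\end{equation}
by Lemma~\ref{conc}(a), \eqref{crit} and \eqref{parab}. For $t_1\le t<\tau$ this is $-(1+O(\eta))\beta$. Apply Azuma's inequality to the martingale part of $L_t$ on every interval of steps. Since $L_\tau=0$, a.a.s.
\begin{equation}\label{lin}
L_t=(1+O(\eta))\beta(\tau-t)+O(\sqrt{\tau-t}\,\log n)\qquad(t_1\le t\le\tau).
\end{equation}
While $\tau-t\ge\beta^{-2}\log^3n$, each round therefore multiplies $\tau-t$ by $1-(1+O(\eta))\beta$. As $n\beta^3=\Omega(n^{1/4})$, the number of these rounds is
\begin{equation}\label{mainrounds}
(1+O(\eta))\beta^{-1}\log(n\beta^3).
\end{equation}

It remains to show that the last $\beta^{-2}\log^3n$ steps contain $o_P(\beta^{-1}\log n)$ rounds. During these steps $L_t\le\ell_0:=\rho^{-1/2}\log^4n$, by \eqref{lin}. A round starting with $L$ light points has at least $L/r$ steps, and $L_t\le rkL$ throughout it. So the number of rounds in question is $O(1+\sum1/L_t)$, where the sum is over bottleneck steps with $1\le L_t\le\ell_0$.

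Run $L_t$ from the first step of the bottleneck until $\tau$. Stop it earlier if its drift exceeds $-\beta_0$, where $\beta_0$ is a small constant times $\sqrt\rho$, or if the conditional probability of $L_{t+1}=L_t-1$ falls below a small constant. A.a.s.\ neither happens, by \eqref{drift} and because $D_t-kK_t=\Omega(n)$. The increments are at most $rk$ in absolute value. For $\ell\ge1$:
\begin{itemize}
\item $\min\{L_t,\ell+rk\}$ is a supermartingale, with drift at most $-\beta_0$ when $L_t\le\ell$;
\item $\max\{\ell+rk-L_t,0\}^2$ is a submartingale, with drift $\Omega(1)$ when $L_t\le\ell$.
\end{itemize}
Hence the expected number of steps with $L_t\le\ell$ is $O(\min\{\ell/\beta_0,\ell^2\})$. Summing over powers of two $\ell\le2\ell_0$ gives $\ex\sum1/L_t=O(\rho^{-1/2}\log\log n)$, as required.

Letting $\eta\to0$ in \eqref{mainrounds}, and using $\beta=2\sqrt{b\hve}$, we obtain Theorem~\ref{t1}(a) and the case $Z_n>0$ of (c) for the AP-model.

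\subsection{Proof of Theorem~\ref{t1}}

The a.a.s.\ statements transfer to $\HH_r(n,m)$, so only the limit law of $Z_n$ remains. Take an infinite sequence of independent uniform $r$-tuples of vertices. The first $m$ form the hypergraph of $AP_r(n,m)$. The first $m$ that repeat neither a vertex nor an earlier edge form $\HH_r(n,m)$. The two differ in $O_P(1)$ edges. Changing one edge affects the first $R$ rounds only within distance $R+1$ of that edge, so it changes $W$ by $O((r\log n)^{R+2})=n^{o(1)}$. The two values of $Z_n$ therefore differ by $o_P(1)$. \qed

\section{Bounding the maximum depth: proof of Theorem~\ref{t2}}\label{s5}

We assign each vertex a cost, which counts the deletions leading to its removal as though no deletion were ever shared. The key Lemma~\ref{clock} says how these costs grow. A count of small subconfigurations then serves twice. It controls the end of the process, which gives the upper bound. It also shows that sharing is rare at every scale, which gives the lower bound.

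We may assume $\eta\le1/4$. Let $\nu^*=\mu+w$ be the largest root of $g$. Then $w\sim\sqrt{\ve/b}$, and so $w^2=\Omega(n^{-1/2+\eta})$. We have $g'(\nu^*)\sim2bw$, and $g''(y)=2b+O(|y-\mu|+\ve)$ near $\mu$. Hence there is a constant $C_0$ such that
\begin{equation}\label{gz}
\frac{bz^2}{1+C_0z}+\Omega(zw)\le g(\nu^*+z)=O(z(z+w))\qquad(0\le z\le d+1).
\end{equation}
By Lemma~\ref{conc}(a), a.a.s.
\begin{equation}\label{Ly}
L_t=ny_tp_{k-2}(y_t)g(y_t)+O(\sqrt n\log n).
\end{equation}
The line a.a.s.\ moves by $O(n^{-1}\log n)$ per step, so it stops within $n^{-\eta/2}w$ of $\nu^*$. Since $K_t/T_t\le K_t/D_t$ and $B'<0$, whenever $u:=y_t-\mu\ge w$ we also have
\begin{equation}\label{deg}
T_t=\Theta(n),\qquad L_t=O(nu^2),\qquad (r-1)k(k-1)K_t/T_t\le1-\Omega(u).
\end{equation}

\subsection{Costs and witnesses}

Every vertex starts with \emph{cost} $1$. In step $t$, SLOW-STRIP chooses a point of the cheapest light vertex that still has points. The cost of that vertex is the \emph{clock} $X_t$. Each hit on a heavy vertex in step $t$ adds $X_t$ to its cost. This is the order used in Knuth's generalisation of Dijkstra's algorithm \cite{knuth}. Write $\kappa_t(v)$ for the cost at the start of step $t$, and $\kappa(v)$ for the final cost.

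A newly light vertex costs more than the current clock, so the clock is non-decreasing. It follows that if $v$ is outside the core, then every edge containing $v$ is deleted at a clock value of at most $\kappa(v)$. Also, no vertex whose cost exceeds $X_t$ has been chosen before step $t$.

\begin{lemma}\label{clock}
There are constants $A_1,\eta_1>0$ such that for each fixed $\delta>0$, a.a.s.:
\begin{enumerate}
\item[(a)] $X_t\le A_1(y_t-\nu^*)^{-1/a}$ whenever $y_t\ge\nu^*+\delta w$;
\item[(b)] $X_t=\Omega((y_t-\mu)^{-1/a})$ for all $t<\tau$;
\item[(c)] the clock reaches $\eta_1w^{-1/a}\log n$ while $y_t\ge\nu^*+n^{-\eta/8}w$.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{s6}. In a configuration with degrees $\deg(v)$, put $q(v)=\max\{0,\deg(v)-k+1\}$.

\begin{definition}
A \emph{witness} for $v$ is an acyclic digraph $U$ on a set of vertices, all reachable from $v$, of the following form. Each $v'\in U$ selects $q(v')$ of its points. For each selected point there is an arc from $v'$ to a vertex of the edge containing that point. All arcs using the same edge have the same head. We write $N(U)$ for the number of light vertices of $U$, and $M(U)$ for the number of arcs minus $(|U|-1)$.
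\end{definition}

Any stripping sequence ending in $v$ contains a witness for $v$. Indeed, each of its vertices has at least $q(v')$ points in edges that contain an earlier vertex. Select $q(v')$ of them, direct each arc to the earliest vertex of its edge, and keep what is reachable from $v$. Conversely, listing a witness with heads before tails gives a stripping sequence. The part of a witness reachable from one of its vertices is again a witness, which we call a \emph{subwitness}.

\begin{lemma}\label{costdepth}
If $U$ is a witness for $v$ in the configuration at step $t$, then the depth of $v$ in the original configuration is at most $\sum_{v'\in U}\kappa_t(v')$.
\end{lemma}

\begin{proof}
Call a set \emph{strippable} if it can be ordered as a stripping sequence of the original configuration. Unions of strippable sets are strippable. We claim that each $v'$ has a strippable set $A(v')$, of size at most $\kappa_t(v')-1$, meeting every edge that has hit $v'$ while it was heavy. This follows by induction on $t$. If $v''$ is chosen, then $A(v'')\cup\{v''\}$ is strippable and has size at most the clock, and we add it to the set of each heavy vertex that is hit. After deleting $\bigcup_{v'\in U}A(v')$, the remaining vertices of $U$ can be deleted with heads before tails.
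\end{proof}

\subsection{Counting witnesses}

\begin{lemma}\label{count}
There is a constant $C_k$ with the following property. Fix degrees that are at most $\log n$ and sum to $T$, and partition the points uniformly. Let $\omega(v)\ge0$, $Y\ge1$, $S<T/(r\log n)$ and $0<s\le1/2$ satisfy
\begin{multline}\label{gf}
\frac{r-1}{T-rS\log n}\Big(\sum_{\deg(v)<k}\deg(v)\omega(v)+k(k-1)s\sum_{\deg(v)=k}\omega(v)\\
+C_ks^2\sum_v\omega(v)+YS\log n\Big)\le s .
\end{multline}
Then for each heavy $v$, summing over the witnesses $U$ for $v$ with $|U|\le S$,
\[
\ex\sum_UY^{M(U)}\prod_{v'\in U}\omega(v')\le C_k\omega(v)s .
\]
\end{lemma}

\begin{proof}
In each edge used by $U$, designate one point of the common head. This point is not selected, since $U$ has no loops. Explore $U$ depth-first. For each arc, record its designated point, and if its head $v'$ is new, record also the $q(v')$ points that $v'$ selects among its other $\deg(v')-1$ points. Exactly $M(U)$ arcs lead to an old vertex, and each has at most $S\log n$ possible records.

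A given record requires the edge of each designated point to contain certain selected points, one for each arc, and these edges are distinct. Exposing them in turn shows that this has probability at most $P^{\#\text{arcs}}$, where $P=(r-1)/(T-rS\log n)$.

So the expectation is at most a sum over finite trees of records. Let $s_i$ be the total weight of such trees of height at most $i$ hanging from one selected point, with $s_0=0$. Then
\[
s_{i+1}\le P\Big(YS\log n+\sum_{v'}\omega(v')\deg(v')\binom{\deg(v')-1}{q(v')}s_i^{q(v')}\Big).
\]
For $j>k$ we have $j\binom{j-1}{k-2}s^{j-k+1}\le C_ks^2$. Hence \eqref{gf} gives $s_i\le s$ by induction. The root contributes at most $\omega(v)\binom{\deg(v)}{k-1}s^{q(v)}\le C_k\omega(v)s$.
\end{proof}

\subsection{Proof of the upper bound}

Let $\delta>0$ be a small constant. Implicit constants in the estimates of weights below do not depend on it. Let $t^*$ be the first step with $y_t<\nu^*+\delta w$, and put $x^*=A_1(\delta w)^{-1/a}$. Define
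\[
\varphi(y)=\Big(\frac{y-\nu^*}{\delta w}\Big)^{-1/a},\qquad
\Sigma_v=\sum_{y\in\Pi_v,\ y\ge\nu^*+\delta w}\varphi(y),\qquad
\omega(v)=\exp\big(\kappa_{t^*}(v)/x^*+\delta w\big).
\]
By Lemma~\ref{clock}(a), $\kappa_{t^*}(v)\le1+x^*\Sigma_v$, and so $\omega(v)\le e^{\Sigma_v+2\delta w}$. The only exceptions are the at most $r-1$ vertices hit below $\nu^*+\delta w$, whose costs are larger by at most $rx^*$.

On the range of summation, $\varphi\le1$ and $\int\varphi=O(\delta w)$. So $\ex e^{j\Sigma_v}=1+O_j(\delta w)$ for every fixed $j$. In particular, a.a.s.\ all weights are $O(n^{1/10})$, and the exceptional vertices are negligible below. If $\Sigma_v>2$, then the sum of $\varphi(y)\varphi(y')$ over ordered pairs of distinct elements is at least $\Sigma_v^2-\Sigma_v>1$. By Mecke's formula for the Poisson process,
\[
\ex\big[e^{\Sigma_v}\mathbf 1_{\Sigma_v>2}\big]\le\Big(\int\varphi e^{\varphi}\Big)^2\ex e^{\Sigma_v}=O(\delta^2w^2).
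\]
Now $\Sigma_v$ is independent of the elements of $\Pi_v$ below $\nu^*+\delta w$, and $L_{t^*}=O(\delta nw^2)$ by \eqref{gz} and \eqref{Ly}. Chebyshev's inequality, with errors $O(\sqrt n\log n)=o(nw^2)$, shows that a.a.s.\ at step $t^*$
\[
\sum_{\deg(v)<k}\!\deg(v)\omega(v)=O(\delta nw^2),\quad
\sum_{\deg(v)=k}\!\omega(v)\le(1+O(\delta w))K_{t^*},\quad
\sum_v\omega(v)=O(n).
\]

Take $Y=1$ and $S=4\log^2n/(\delta w)$, so that $S\log n=o(nw^2)$. By \eqref{deg}, the left side of \eqref{gf} is at most
\[
O(\delta w^2)+(1-\Omega(w))(1+O(\delta w))s+O(s^2)+o(w^2)
\]
when $s=O(w)$. So \eqref{gf} holds with $s=\delta_1w$, if we choose $\delta_1$ small and then $\delta$ much smaller. By Lemma~\ref{count} and Markov's inequality, a.a.s.\ no witness with at most $S$ vertices has $\sum\log\omega>3\log n$.

If any witness had $\sum\log\omega>3\log n$, we could take a minimal subwitness with this property. Out-degrees are at most $\log n$, so its sum would be at most $4\log^2n$. As $\log\omega\ge\delta w$, it would have at most $S$ vertices, a contradiction. Thus every witness at step $t^*$ has total cost at most $3x^*\log n$. Every vertex outside the core has a witness, so by Lemma~\ref{costdepth} every depth is $O(w^{-1/a}\log n)=O(\xi^{-1/2a}\log n)$. \qed

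\subsection{A recursive bound}

Let $J$ be the largest integer with $2^J\le\min\{\eta_1w^{-1/a}\log n,\ n^{1-\eta}\}$. For $0\le j\le J$, let $t_j$ be the first step with $X_t\ge2^j$, and let $G_j$ be the configuration at that step. For $v$ outside the core, define
\[
\Psi_j(v)=\min\Big\{\sum_{v'\in U}\kappa_{t_j}(v'):\ U\text{ is a witness for }v\text{ in }G_j\Big\}.
\]
Then $\Psi_0(v)$ is the depth of $v$. If $v$ is heavy in $G_j$, each light vertex of a witness has a point, and so costs at least $2^j$. Every witness contains a light vertex, so $\Psi_j(v)\ge2^j$ in this case. The next lemma is deterministic.

\begin{lemma}\label{step}
If $j<J$ and $U$ attains $\Psi_j(v)$, then $\Psi_{j+1}(v)\le\Psi_j(v)+2^{j+1}M(U)$.
\end{lemma}

\begin{proof}
Put $x=2^{j+1}$. For $v'\in U$, list its selected points in the order in which SLOW-STRIP deletes them, and let $v'_1,\dots,v'_{q(v')}$ be the heads of the corresponding arcs. For $i\le q(v')$, the $i$th point that $v'$ loses from step $t_j$ onwards is deleted no later than its $i$th selected point. The clock at that moment is therefore at most $\kappa(v'_i)$. Let $i(v')$ be the number of hits that $v'$ receives while heavy in steps $t_j,\dots,t_{j+1}-1$. The clock is below $x$ in these steps, so
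\begin{equation}\label{order}
\kappa(v')\le\kappa_{t_j}(v')+\sum_{i\le q(v')}\kappa(v'_i),\qquad
\kappa_{t_{j+1}}(v')\le\kappa_{t_j}(v')+\sum_{i\le i(v')}\min\{\kappa(v'_i),x\}.
\end{equation}

\emph{Drop} the first $i(v')$ arcs out of each $v'$ and \emph{keep} the rest. If $v'$ is heavy in $G_{j+1}$, it has lost exactly $i(v')$ points, so its kept arcs use edges of $G_{j+1}$. Otherwise it has no kept arcs. Hence the part $U'$ of $U$ reachable from $v$ by kept arcs is a witness for $v$ in $G_{j+1}$.

Take a spanning out-tree of $U'$ rooted at $v$, and extend it to a spanning out-tree of $U$. Exactly $M(U)$ arcs of $U$ are not in the tree. For $v'\in U$, let $\Phi(v')$ be the sum of $\kappa_{t_j}$ over the subtree rooted at $v'$, plus $x$ for each non-tree arc with its tail in that subtree. The first inequality in \eqref{order} gives $\min\{\kappa(v'),x\}\le\Phi(v')$, by induction with heads before tails.

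Now sum the second inequality over $U'$. A dropped non-tree arc contributes at most $x$. A dropped tree arc with head $v''$ contributes at most $\Phi(v'')$. The subtrees rooted at these heads are disjoint from each other and from $U'$. So the total is at most $\Phi(v)=\Psi_j(v)+xM(U)$.
\end{proof}

\subsection{Proof of the lower bound}

Put $\bar u_j=\max\{2^{-aj},w\}$. We claim that a.a.s.
\begin{equation}\label{scale}
w\le y_{t_j}-\mu=\Theta(\bar u_j)\quad(0\le j\le J),\qquad z:=y_{t_J}-\nu^*=\Omega(n^{-\eta/8}\bar u_J).
\end{equation}
Lemma~\ref{clock}(c) gives $y_{t_j}\ge\nu^*+n^{-\eta/8}w$. Part (a) gives $y_{t_j}-\mu=O(\bar u_j)$. Part (b) at step $t_j-1$ gives $y_{t_j}-\mu=\Omega(2^{-aj})$, which is trivial for $j=0$. Finally, either $z\ge(y_{t_J}-\mu)/2$, or $\bar u_J=O(w)$. This proves \eqref{scale}.

Call $v$ \emph{deep} if $\pi_k(v)\in(\nu^*+z/2,\nu^*+z)$. Deep vertices are heavy in $G_J$ and lie outside the core. By the DKW inequality, there are a.a.s.\ $\Omega(n^{1-\eta/8}\bar u_J)$ of them.

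\begin{lemma}\label{sparse}
A.a.s.\ there is a deep vertex $v$ such that, for every $j<J$, each witness $U$ for $v$ in $G_j$ with $N(U)\le2^{J-j}$ satisfies
\[
M(U)=O\big((N(U)+J-j)/\log n\big).
\]
\end{lemma}

\begin{proof}
Fix $j$, write $u=\bar u_j$, and condition on a history up to $t_j$ that satisfies \eqref{deg} and the first part of \eqref{scale}. Let $S_j=2^{J-j}u^{-1}\log^2n$. We apply Lemma~\ref{count} with $S=2S_j\log n$, $Y=n^{\eta/2}$ and $s=\delta_2u$. Light vertices get weight $\delta_3$ and heavy vertices get weight $1+\delta_3u$.

Since $2^{3aJ}=O(w^{-3}\log^{3/2}n)=O(n^{3/4})$, we have
\[
2^{J-j}u^{-3}\le\max\{2^J,2^{3aJ}\}=O(n^{1-\eta}).
\]
Hence $YS\log n=o(nu^2)$. By \eqref{deg}, the left side of \eqref{gf} is at most
\[
O(\delta_3u^2)+(1-\Omega(u))(1+\delta_3u)s+O(s^2)+o(u^2).
\]
So \eqref{gf} holds if $\delta_2$ is a small constant and $\delta_3$ is much smaller. Summing over all heavy roots and all witnesses with $|U|\le S$,
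\begin{equation}\label{total}
\ex\sum_U(1+\delta_3u)^{|U|-N(U)}\delta_3^{N(U)}n^{\eta M(U)/2}=O(nu).
\end{equation}

A witness with $N(U)\le2^{J-j}$ and more than $S_j$ vertices has a subwitness whose size lies in $(S_j,S]$. That subwitness contributes $\exp(\Omega(\log^2n))$ to \eqref{total}. So a.a.s., for all $j$, every witness with $N(U)\le2^{J-j}$ has at most $S_j$ vertices.

Call a heavy vertex of $G_j$ \emph{bad for $j$} if it has a witness with $|U|\le S_j$ and
\[
\delta_3^{N(U)}n^{\eta M(U)/2}\ge n^{\eta/4}2^{a(J-j)} .
\]
As $u\le2^{a(J-j)}\bar u_J$, \eqref{total} bounds the expected number of such vertices by $O(n^{1-\eta/4}\bar u_J)$. There are $O(\log n)$ values of $j$, so a.a.s.\ some deep vertex is bad for none of them. Taking logarithms, its witnesses in the statement satisfy $M(U)\le\frac12+O((N(U)+J-j)/\log n)$. The lemma follows because $M(U)$ is an integer.
\end{proof}

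Take $v$ from Lemma~\ref{sparse}. If $\Psi_j(v)\le2^J$, then an optimal witness has $N(U)\le\Psi_j(v)/2^j\le2^{J-j}$. So by Lemmas~\ref{step} and~\ref{sparse}, there is a constant $C$ with
\[
\Psi_{j+1}(v)\le\Big(1+\frac C{\log n}\Big)\Psi_j(v)+\frac{C2^j(J-j)}{\log n} .
\]
We have $J=O(\log n)$ and $\sum_{j<J}2^j(J-j)\le2^{J+1}$. By induction, $\Psi_j(v)\le C'(\Psi_0(v)+2^J/\log n)$ for all $j\le J$ and a constant $C'$, provided that this bound is less than $2^J$. But $\Psi_J(v)\ge2^J$. Hence the depth $\Psi_0(v)$ is $\Omega(2^J)$, which completes the proof of Theorem~\ref{t2}. \qed

\section{Proof of Lemma~\ref{clock}}\label{s6}

A step is available at a given clock value as long as some light point belongs to a vertex whose cost does not exceed that value. So we compare $L_t$ with the number of light points in more expensive vertices. Typically such a vertex has received two expensive hits, and the exponent $a$ comes from balancing these two counts. The following estimate is proved in the Appendix.

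\begin{lemma}\label{two}
Let $\phi(x)=(1+x)^{-1/a}$, and let $\pi_1<\pi_2<\cdots$ be a rate-one Poisson process on $(0,\infty)$. There is $\alpha\in(0,1)$ such that, as $\ell\to0$,
\[
\pr\Big(\ell^2+\sum_{i\ge1}\phi(\pi_i/\ell)>1\Big)\le b\ell^2+O(\ell^{2+\alpha}),\qquad
\pr\Big(\ell^2+\sum_{i\ge2}\phi(\pi_i/\ell)>1\Big)=O(\ell^{2+\alpha}).
\]
For fixed $x_0>0$, also $\pr(\pi_2<x_0,\ \phi(\pi_1/\ell)+\phi(\pi_2/\ell)>1)=b\ell^2+O(\ell^3)$.
\end{lemma}

Let $x(\cdot)$ be a deterministic non-increasing function on $(\nu^*,\infty)$ or $(\mu,\infty)$, and let $\iota\in\{0,1\}$. Let $P(y)$ count the elements below $y$ in those $\Pi_v$ for which
\[
\pi_k(v)\ge y\qquad\text{and}\qquad\iota+\sum_{i\ge k}x(\pi_i(v))>x(y).
\]
For each $i<k$, the values of $y$ at which $\pi_i(v)$ is counted form an interval, and these intervals are i.i.d.\ over $v$. The DKW inequality for their endpoints shows that a.a.s.
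\begin{equation}\label{Pconc}
P(y)=\ex P(y)+O(\sqrt n\log n)\quad\text{for all }y .
\end{equation}

{\bf Part (a).} Take $\iota=1$ and $x(\nu^*+z)=A_1\zeta(z)^{-1/a}$, where $\zeta(z)=z\exp(Az^\alpha)$. Fix $y=\nu^*+z$ with $0<z\le d+1$, and put
\[
\ell=\zeta(z)/\zeta'(z)=z/(1+A\alpha z^\alpha).
\]
Since $\zeta$ is convex, $x(y+y')\le x(y)\phi(y'/\ell)$ for $y'\ge0$. We take $A$ large, so that $\ell$ is uniformly small. We then take $A_1$ large enough that $1/x(y)\le\ell^2$, which is possible because $1/a>2$.

Vertices with exactly $k-1$ elements below $y$ are covered by the first bound of Lemma~\ref{two}, and those with fewer are covered by the second. As $(k-1)p_{k-1}(y)=yp_{k-2}(y)$, for $A$ large we obtain
\[
\ex P(y)\le nyp_{k-2}(y)\,b\ell^2(1+O(\ell^\alpha))\le nyp_{k-2}(y)\frac{bz^2}{1+C_0z} .
\]
By \eqref{gz}, \eqref{Ly} and \eqref{Pconc}, a.a.s.\ $L_t>P(y_t)$ whenever $y_t\ge\nu^*+\delta w$.

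We show by induction that $X_t\le x(y_t)$ in this range. Each earlier hit, at height $y$ say, added at most $x(y)$ to a cost. So every light point in a vertex of cost more than $x(y_t)$ is counted by $P(y_t)$. Some light point is not counted, so $X_t\le x(y_t)\le A_1(y_t-\nu^*)^{-1/a}$.

\smallskip
{\bf Part (b).} Fix $0<u_0<\min\{1/4,rc_{r,k}-\mu\}$, so that a.a.s.\ $\mu+u_0<y_0$. Take $\iota=0$ and $\zeta(u)=u-u^{3/2}$. Let $x(\mu+u)=A_2\zeta(u)^{-1/a}$ for $0<u\le u_0$, and let $x=0$ beyond $\mu+u_0$. For $y=\mu+u$ with $u$ small, put $\ell=\zeta(u)/\zeta'(u)$. Then $u(1+\sqrt u/2)\le\ell\le2u$. Since $\zeta$ is concave, $x(y+y')\ge x(y)\phi(y'/\ell)$ for $0\le y'\le u_0/2$.

Count only the vertices with exactly $k-1$ elements below $y$. By the last part of Lemma~\ref{two} and \eqref{gexp}, there is a constant $u_1>0$ such that for $0<u\le u_1$,
\[
\ex P(y)\ge nyp_{k-2}(y)\big(b\ell^2-O(\ell^3)\big)\ge nyp_{k-2}(y)\big(g(y)+\ve/2\big).
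\]
By \eqref{Ly} and \eqref{Pconc}, a.a.s.\ $P(y_{t+1})>L_t+rk$ whenever $t<\tau$ and $y_{t+1}\le\mu+u_1$. Choose $A_2>0$ so that $x(\mu+u_1)\le1$.

Suppose that $t$ is the first step with $X_t<x(y_{t+1})$. Then $y_{t+1}\le\mu+u_1$. Each earlier hit on a heavy vertex, at height $y$ say, added at least $x(y)$ to its cost. Consider the vertices contributing to $P(y_{t+1})$. At most $r-1$ of them become light during step $t$. The others are already light and cost more than $x(y_{t+1})>X_t$, so they have never been chosen, and their elements below the line are still present. Hence $L_t\ge P(y_{t+1})-rk$, a contradiction. Thus $X_t\ge x(y_{t+1})\ge x(y_t)$ for all $t<\tau$. Together with $X_t\ge1$, this proves (b).

\smallskip
{\bf Part (c).} By (b), there is $x_1=\Theta(w^{-1/a})$ such that the clock is at least $x_1$ at every hit below $\nu^*+2w$. Let $z_i=\delta_4^iw$, where $\delta_4\le1/4$ is a small constant, and let $t(i)$ be the first step with $y_t<\nu^*+z_i$. We show by induction that $X_{t(i)}\ge ix_1$ as long as $z_i\ge2n^{-\eta/8}w$. This implies (c). The case $i=0$ is trivial.

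Consider the vertices with $\pi_{k-1}(v)<\nu^*$, with $\pi_k(v)\in(\nu^*+z_i/4,\nu^*+z_i/2)$, and with an element in $(\nu^*+w,\nu^*+2w)$. By Chernoff's bound, a.a.s.\ there are $\Omega(nz_iw)$ of them for every such $i$, with a constant independent of $\delta_4$. Each becomes light in one of the steps $t(i),\dots,t(i+1)-1$, with cost at least $(i+1)x_1$. If $X_{t(i+1)}<(i+1)x_1$, then none has been chosen, and so $L_{t(i+1)}=\Omega(nz_iw)$. But \eqref{gz} and \eqref{Ly} give $L_{t(i+1)}=O(\delta_4nz_iw)$. For small $\delta_4$ this is a contradiction. \qed

\section*{Appendix}

\begin{proof}[Evaluation of \eqref{V}]
Here put $d=rc_{r,k}$, and write $f,h,h'$ for the values at $\mu$. By \eqref{crit}, $\mu h'=rh/(r-1)$ and $\ex\psi(\mathrm{Po}(\mu))^2=\mu h+rh/(r-1)$. Hence
\[
V=h^2\Big(\frac1f-1-\frac1{(r-1)^2c_{r,k}}\Big)=\frac{h^2\sigma^2}{(r-1)^2c_{r,k}^2}.
\]
To see that $V>0$, let $Q_y$ be the number of elements of a rate-one Poisson process below $y$. For $\mu\le y\le d$, put $\psi_y(j)=\ex\psi(\mathrm{Bin}(j,\mu/y))$ and $\Delta_y=\psi_y(Q_y)-\psi_y(Q_y-1)$, with $\psi_y(-1)=0$. As $y$ decreases, $\psi_y(Q_y)$ is a martingale that jumps by $-\Delta_y$ at rate $Q_y/y$. So
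\[
\var\,\psi(Q_\mu)=\var\,\psi_d(Q_d)+\int_\mu^d\ex[Q_y\Delta_y^2]\,\frac{dy}y .
\]
Differentiating $\ex\psi_y(\mathrm{Po}(x))=h(x\mu/y)$ at $x=y$ gives $\ex[Q_y\Delta_y]=\mathbf{Cov}(Q_y,\psi_y(Q_y))=\mu h'$. Also $\Delta_y=0$ when $Q_y<k$. By Cauchy--Schwarz, $\var\,\psi_d(Q_d)\ge(\mu h')^2/d$ and $\ex[Q_y\Delta_y^2]\ge(\mu h')^2/h(y)$. Since $h(y)<d(y/d)^{r/(r-1)}$ for $y>\mu$, integration gives
\[
\var\,\psi(Q_\mu)>(\mu h')^2\Big(\frac1d+\frac{r-1}r\Big(\frac1h-\frac1d\Big)\Big),
\]
which says that $V>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{two}]
For any $a\in(0,1/2)$, the region $\{(x_1,x_2)\in(0,\infty)^2:\phi(x_1)+\phi(x_2)>1\}$ has area
\[
\int_0^1\big((1-x)^{-a}-1\big)ax^{-a-1}\,dx=1-\frac{\Gamma(1-a)^2}{\Gamma(1-2a)},
\]
by analytic continuation of the Beta integral. The region grows strictly with $a$, and the right side runs from $0$ to $1$. So \eqref{defa} has a unique solution, and for that solution the area is $2b$.

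The pair $(\pi_1/\ell,\pi_2/\ell)$ has density $\ell^2e^{-\ell x_2}$ on $x_1<x_2$. On this half of the region, $x_1=O((1+x_2)^{-1/a})$. Since $1/a>2$, the integral of $x_2$ over it is finite. This gives the last assertion, both for fixed $x_0$ and for $x_0=\infty$.

Let $\phi_1=\phi(\pi_1/\ell)$ and $\Sigma=\sum_{i\ge2}\phi(\pi_i/\ell)$. Choose $0<\alpha<\min\{1,1/a-2\}$. Then
\[
\ex\Sigma\le\int_0^\infty y\,\phi(y/\ell)\,dy=O(\ell^2),\qquad
\ex[\pi_1\Sigma]\le\int_0^\infty\min\{y^2,1\}\phi(y/\ell)\,dy=O(\ell^{2+\alpha}).
\]
Put $\chi(x)=(1-x)^{-a}-1$ for $x<1$, and $\chi(x)=\infty$ otherwise. Apply Mecke's formula to the lowest element of the process. The first probability in the lemma equals $\ex\min\{\pi_1,\ell\chi(\phi_1+\Sigma+\ell^2)\}$, while
\[
\ex\min\{\pi_1,\ell\chi(\phi_1)\}=\pr\big(\phi(\pi_1/\ell)+\phi(\pi_2/\ell)>1\big)=b\ell^2+O(\ell^3).
\]
If $\phi_1\ge1/2$, both minima equal $\pi_1$. If $\phi_1<1/2$ and $\Sigma<1/8$, they differ by $O(\ell(\Sigma+\ell^2))$. In the remaining case they differ by at most $\pi_1\le8\pi_1\Sigma$. This proves the first bound.

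By the same formula, the second probability equals $\ex[\pi_1\mathbf 1_{\phi_1+\Sigma+\ell^2>1}]$. On this event, either $\Sigma\ge1/8$, or $\phi_1\ge1/2$ and hence $\pi_1\le\ell$. So it is at most $8\ex[\pi_1\Sigma]+O(\ell^3)=O(\ell^{2+\alpha})$.
\end{proof}

\end{document}
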